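# The symmetry gap and the uniqueness of the second Poincaré geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second Poincaré geometries carry two complementary degenerate metrics and a compatible connection. We determine the second largest symmetry dimension of geometries of this kind, in every dimension $n$, rank and signature. If the covariant metric has rank at least two and there is no torsion, it is $\frac12n(n-1)+2$ or $\frac12n(n-1)+3$, according to the ranks and signatures. The sharp bound with torsion is also found. The torsion-free geometries of Carroll type attaining the bound are classified for all $n\ge4$. In particular, any nine independent symmetries and the signature of the Ricci tensor single out the second Poincaré geometries among 4d geometries of Carroll type. Eight do not suffice, and the torsion-free exceptions have the symmetry algebra $\mathfrak{isim}(2)$.

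## I. Introduction

A 4d space-time has at most ten independent symmetries. This remains true when the metric splits into a degenerate covariant part $g$ and a degenerate contravariant part $h$, provided that a compatible connection $\nabla$ belongs to the geometry. For Riemannian metrics, maximal symmetry cannot be broken by a small amount: in dimension $n\ne4$, no isometry group has dimension strictly between $\frac12n(n-1)+1$ and $\frac12n(n+1)$ [1]. How many symmetries can a degenerate geometry have without having all of them?

Huang, Tian, Wu, Xu and Zhou [2] constructed two degenerate 4d geometries $M_\pm$, on $dS_3\times\mathbb R$ and $\mathbb H_3\times\mathbb R$, which are invariant under the second Poincaré algebra $\mathfrak p_2$. They proved that these are the only $\mathfrak p_2$-invariant geometries, and that they have no further symmetry. Their uniqueness theorem prescribes all ten generators as vector fields.

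The two spaces are now known as Spi and Ti, the latter also as anti-de Sitter–Carroll space-time [3]. Spatially isotropic homogeneous space-times have been classified in all dimensions [4], and their invariant connections have been determined [5]; see also [6]. These results again start from a full kinematical algebra. Compatible connections are studied in [7] for Carroll geometries and in [8] for arbitrary rank. Kruglikov, Schneider and Steneker [9] discuss maximal and submaximal symmetry of Carroll structures without a connection, where the algebras can be infinite-dimensional. To our knowledge, the gap for the triple $(g,h,\nabla)$ has not been determined.

The first purpose of this paper is to determine it, with no assumption of homogeneity or isotropy and no assumption on the symmetry algebra. We use the classical method of bounding the stabilizer of the curvature, and the idea, central in [10], that highest weight vectors have the smallest orbits. The new issue is that the structure algebra is not reductive, so that the boosts must be controlled. The second purpose is to classify the torsion-free geometries of Carroll type that attain the bound. The third is to replace the $\mathfrak p_2$-invariance in [2] by the sharp hypothesis that there are nine symmetries.

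Section II fixes the setting. The upper bounds are proved in Section III and shown to be sharp in Section IV. Section V gives the classification, and Section VI applies it to the second Poincaré geometries. Section VII contains some remarks.

## II. Geometries with degenerate metrics

A *geometry* is a connected smooth $n$-manifold $M$ with symmetric tensor fields $g_{\mu\nu}$ and $h^{\mu\nu}$, of ranks $r$ and $m=n-r$, and a connection $\nabla$, such that
$$g_{\mu\nu}h^{\nu\lambda}=0,\qquad \nabla g=0,\qquad\nabla h=0 .$$
Unless otherwise stated, $2\le r\le n-1$. The geometry is of *Carroll type* if $m=1$. We write $T$ for the torsion, $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $\mathrm{Ric}(Y,Z)=\mathrm{tr}(X\mapsto R(X,Y)Z)$. The *symmetry algebra* $\mathfrak s$ consists of the vector fields preserving $g$, $h$ and $\nabla$.

Put $V=T_xM$, $F=\ker g=\mathrm{im}\,h$ and $B=V/F$. Then $g$ and $h$ define non-degenerate forms on $B$ and $F$. The words definite, indefinite and signature refer to these forms. After a complement of $F$ is chosen, the stabilizer of $(g,h)$ in $\mathfrak{gl}(V)$ is
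$$\mathfrak h=\mathfrak r\ltimes\mathfrak b,\qquad \mathfrak r=\mathfrak{so}(B)\oplus\mathfrak{so}(F),\qquad \mathfrak b=B^*\otimes F .$$
The abelian ideal $\mathfrak b$ consists of the boosts $X\mapsto\beta(X)v$.

For a tensor $t$ on $V$, let $o(t)=\dim(\mathfrak h\cdot t)$. A symmetry is determined by its 1-jet at $x$. If it vanishes at $x$, its linear part lies in $\mathfrak h$ and annihilates $R_x$ and $T_x$. Since $\dim\mathfrak h=\frac12n(n-1)$, at every point
$$\dim\mathfrak s\le N-\max\{o(R_x),o(T_x)\},\qquad N=\tfrac12n(n+1). \tag{2.1}$$

A geometry has *constant curvature* if $T=0$ and $R=\kappa R_0$ with $\kappa$ constant, where
$$R_0(X,Y)Z=g(Y,Z)X-g(X,Z)Y .$$

Let $(\Sigma,g)$ be a small contractible domain in an $r$-dimensional pseudo-Riemannian space of constant curvature $\kappa$, with Levi-Civita connection $D$. On $\Sigma\times\mathbb R^m$, with fibre coordinates $u^a$, take $h$ constant. For symmetric tensor fields $S^a$ on $\Sigma$, define a torsion-free compatible connection by
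$$\nabla_XY=D_XY+\big(\kappa u^ag(X,Y)+S^a(X,Y)\big)\partial_a,\qquad\nabla\partial_a=0, \tag{2.2}$$
where $X,Y$ are vector fields on $\Sigma$. Its curvature is
$$R=\kappa R_0+C,\qquad C(X,Y,Z)=(d^DS)(X,Y,Z)=(D_XS)(Y,Z)-(D_YS)(X,Z). \tag{2.3}$$
For a Killing field $X$ and functions $f^a$ on $\Sigma$,
$$\mathcal L_{X+f^a\partial_a}\nabla=(\mathcal L_XS^a+Pf^a)\otimes\partial_a,\qquad Pf=D^2f+\kappa fg. \tag{2.4}$$

The components of $C$ lie in the space $\mathcal K\subset\Lambda^2B^*\otimes B^*$ of tensors with zero cyclic sum. We have $\mathcal K=B^*\oplus\mathcal K_0$, where $\mathcal K_0$ is the trace-free part and $e\in B^*$ corresponds to
$$(e\wedge g)(X,Y,Z)=e(X)g(Y,Z)-e(Y)g(X,Z).$$

The next lemma is standard; see [11] for part (b).

**Lemma 1.** *On $\Sigma$:*

*(a) $\ker P$ has dimension $r+1$.*

*(b) A symmetric tensor field $S$ satisfies $d^DS=0$ if and only if $S=Pf$ for some $f$.*

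*(c) A section $C$ of $\mathcal K$ satisfies $d^DC=0$ if and only if $C=d^DS$ for some symmetric $S$.*

**Proof.** The connection $\mathcal D(f,p)=(df-p,\,Dp+\kappa fg)$ on $\mathbb R\oplus T^*\Sigma$ is flat, which gives (a). For a $T^*\Sigma$-valued form $\tau$, the first component of $d^{\mathcal D}(0,\tau)$ is a non-zero multiple of the alternation of $\tau$, and the second is $d^D\tau$. The Poincaré lemma now gives (b).

It also writes a closed $(0,C)$ as $d^{\mathcal D}(\varphi,S')$. Adding $\mathcal D(0,\varphi)$ to this potential puts it in the form $(0,S)$, and then $S$ is symmetric with $d^DS=C$. The converse in (c) follows from flatness. $\square$

We call (2.2) with $S=0$ the *model*. The Killing fields of $\Sigma$, the fields $f^a\partial_a$ with $Pf^a=0$, and the rotations of the $u^a$ give it $N$ symmetries. Every geometry of constant curvature is locally a model. Indeed, $T=0$ and $\nabla R=0$, so a linear isomorphism of tangent spaces matching $g$, $h$ and $R$ extends to a local affine map [12]. That map preserves the parallel tensors $g$ and $h$.

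By Section V of [2], the second Poincaré geometries are models with $r=3$ and $m=1$. In the coordinates $x^\mu$ of that paper, $u=l^2/\sqrt{|x\cdot x|}$, where $l$ is a length. On $M_+$ the signature of $g$ is $(+,-,-)$ and $\kappa=-l^{-2}$. On $M_-$ it is $(-,-,-)$ and $\kappa=l^{-2}$. The pseudo-translations are the fields $f\partial_u$ with $Pf=0$.

## III. No-go theorems

Define
$$\delta=\begin{cases}n-3&\text{if $g$ and $h$ are both indefinite,}\\ n-3&\text{if $g$ and $h$ are both definite and } r=m\in\{2,3\},\\ n-2&\text{otherwise.}\end{cases}$$

**Theorem 1.** *A torsion-free geometry which is not of constant curvature has $\dim\mathfrak s\le N-\delta$. The bound is attained for all $2\le r\le n-1$ and all signatures.*

**Theorem 2.** *Let $3\le r\le n-1$. The largest symmetry dimension of a geometry with $T\not\equiv0$ is $N-r+1$, except in the following cases, where it is $N-2$:*

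1. *$r=4$, $m=1$, and $g$ is definite or of signature $(2,2)$;*
2. *$g$ has signature $(2,2)$ and $h$ has signature $(1,1)$.*

### A. Tensors invariant under the boosts

**Lemma 2.** *At a point of a geometry:*

*(a) If $T=0$ identically and $\mathfrak b\cdot R=0$, then $R=\kappa R_0+C$ with $\kappa\in\mathbb R$ and $C\in\mathcal K\otimes F$.*

*(b) If $\mathfrak b\cdot T=0$, then $T(X,Y)=\alpha(X)Y-\alpha(Y)X+\omega(X,Y)$ with $\alpha\in B^*$ and $\omega\in\Lambda^2B^*\otimes F$.*

**Proof.** (a) Invariance means
$$[\beta\otimes v,R(X,Y)]=\beta(X)R(v,Y)-\beta(Y)R(v,X). \tag{3.1}$$
Since $r\ge2$, for any $Y$ we can choose $\beta$ and $X$ with $\beta(Y)=0$ and $\beta(X)=1$. Hence $R(v,Y)\in\mathfrak b$.

The first Bianchi identity then gives $R(v,w)=0$ for $v,w\in F$. Thus $A(Y,Z)v=R(v,Y)Z$ defines $A\in B^*\otimes B^*\otimes\mathrm{End}\,F$. The same identity gives $R(X,Y)v=A(Y,X)v-A(X,Y)v$. Applying (3.1) to $Z$, we obtain
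$$\beta(R(X,Y)Z)\,1_F=\beta(X)A(Y,Z)-\beta(Y)A(X,Z)+\beta(Z)\big(A(Y,X)-A(X,Y)\big).$$

Modulo $F$, the tensor $R$ induces an algebraic curvature tensor $\bar R$ of $(B,g)$, whose Ricci tensor is symmetric. Contracting $\beta$ with $X$ gives
$$\overline{\mathrm{Ric}}(Y,Z)\,1_F=rA(Y,Z)-A(Z,Y).$$
So $A=a\cdot1_F$ for a symmetric form $a$, and $\bar R(X,Y)Z=a(Y,Z)X-a(X,Z)Y$. The identity $g(\bar R(X,Y)Z,Z)=0$ says that $a(\cdot,Z)$ is proportional to $g(\cdot,Z)$ for every $Z$. Hence $a=\kappa g$. The difference $R-\kappa R_0$ takes values in $F$, vanishes when an argument lies in $F$, and has zero cyclic sum.

(b) Invariance means $\beta(T(X,Y))v=\beta(X)T(v,Y)-\beta(Y)T(v,X)$. The same choice of $\beta$ and $X$ gives $T(v,Y)=-\alpha(Y)v$, with $\alpha$ independent of $v$. Since $T(v,v)=0$, we have $\alpha\in B^*$. Substitution gives the claim. $\square$

### B. Dimensions of orbits

**Lemma 3.** *For the action of $\mathfrak{so}(B)$, or of its complexification:*

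*(a) A non-zero element of $B$, $S^2_0B$ or $\mathcal K$ has an orbit of dimension at least $r-1$. The same holds in $\Lambda^2B^*$ if $r=3$ or $r\ge5$.*

*(b) If $r\ge5$, a non-zero element of $\mathcal K_0$ has an orbit of dimension at least $2r-5$.*

*(c) If $r\ge3$, a subalgebra preserving a line in $\mathcal K_{\mathbb C}$ has codimension at least $r-2$. In case of equality, its complexification is parabolic.*

*(d) If $r\ge3$, a vector in a finite-dimensional module is invariant as soon as it is annihilated by a parabolic subalgebra, or by a subalgebra of codimension at most $r-3$.*

**Proof.** For $r=2$, part (a) only says that there are no invariant vectors. Let $r\ge3$ and complexify, which does not change the dimension of the orbit of a real vector.

Let $Z$ be a non-trivial irreducible module of a complex semisimple group. Its projective space has a unique closed orbit $\mathcal O_Z$, the orbit of the highest weight line. This lies in the closure of every other orbit [13], so all other projective orbits have larger dimension. A highest weight vector is rescaled by the torus. Therefore
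$$\dim(\text{orbit of }z)\ge\dim\mathcal O_Z+1\qquad(0\ne z\in Z). \tag{3.2}$$

The relevant closed orbits are as follows.

| $Z$ | $\mathcal O_Z$ | dimension |
|---|---|---|
| $B$, $S_0^2B$ | null lines | $r-2$ |
| either summand of $\mathcal K_0$, $r=4$ | $\mathbb P^1\times\mathbb P^1$ | $2$ |
| $\mathcal K_0$, $r\ge5$ | a line in a totally null 2-plane | $2r-6$ |
| $\Lambda^2B^*$, $r\ge5$ | totally null 2-planes | $2r-7$ |

For $r=3$ we have $\mathcal K_0\cong S_0^2B$ and $\Lambda^2B^*\cong B$. Projection to an irreducible summand now proves (a), (b) and (c).

A maximal parabolic subalgebra stabilizes a totally null $j$-plane, with $1\le j\le r/2$. Its codimension is $\frac12j(2r-3j-1)\ge r-3$. By (3.2), a non-invariant vector therefore has an orbit of dimension at least $r-2$. Finally, a vector annihilated by a Borel subalgebra has highest weight zero and is invariant. This proves (d). $\square$

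**Lemma 4.** *Every non-zero $C\in\mathcal K\otimes F$ has $o(C)=\dim(\mathfrak r\cdot C)\ge\delta$.*

**Proof.** For $m=1$ this is Lemma 3(a). Let $m\ge2$, and let $\mathfrak l_B$ and $\mathfrak l_F$ be the projections of the stabilizer of $C$ in $\mathfrak r$ to the two factors. Then
$$o(C)=\dim(\mathfrak{so}(B)C)+\mathrm{codim}\,\mathfrak l_F=\dim(\mathfrak{so}(F)C)+\mathrm{codim}\,\mathfrak l_B. \tag{3.3}$$
The two partial orbits have dimensions at least $r-1$ and $m-1$. This gives $o(C)\ge n-3$ if $m=2$ or $r=2$. If $r,m\ge3$, apply (3.2) to an irreducible summand $Z\otimes F_{\mathbb C}$. It gives $o(C)\ge(r-2)+(m-2)+1=n-3$.

Suppose that $o(C)=n-3$ and that at least one of the two forms is definite. We must show that both are definite and that $r=m\in\{2,3\}$.

By (3.3), $\mathrm{codim}\,\mathfrak l_F\le m-2$. By Lemma 3(a) for $F$, the only elements of $S^2F$ fixed by $\mathfrak l_F$ are the multiples of $h$. If $g$ is definite, the contraction of $C\otimes C$ over the $B$ indices is a non-zero semi-definite element of this kind. So $h$ is definite in either case.

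The orthogonal projector onto the span of the values of $C$ is also fixed by $\mathfrak l_F$. That span is therefore $F$. Thus the components $C^1,\dots,C^m\in\mathcal K$ in an orthonormal basis are linearly independent, and $\dim(\mathfrak{so}(F)C)=\frac12m(m-1)$. Equation (3.3) becomes
$$\mathrm{codim}\,\mathfrak l_B=r-2-\tfrac12(m-1)(m-2). \tag{3.4}$$

The tensor $q=\sum_aC^a\otimes C^a$ is fixed by $\mathfrak l_B$. It is in fact fixed by all of $\mathfrak{so}(B)$:

- If $r=2$, (3.4) gives $\mathfrak l_B=\mathfrak{so}(B)$.
- If $r,m\ge3$, then $\mathrm{codim}\,\mathfrak l_B\le r-3$, and Lemma 3(d) applies.
- If $r\ge3$ and $m=2$, then $\mathfrak l_B$ has codimension $r-2$ and preserves the line of $C^1+iC^2$. Lemma 3(c) and (d) apply.

Consequently $\mathfrak{so}(B)$ preserves the span of the $C^a$ and acts on this basis by skew matrices. Hence $\mathfrak l_B=\mathfrak{so}(B)$. The orbit of $C^1$ lies in a sphere of dimension $m-1$, so $r\le m$ by Lemma 3(a). With (3.4), this forces $r=m\in\{2,3\}$.

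If $g$ were indefinite, $\mathfrak{so}(B)$ would be generated by elements that are real-diagonalizable on $\mathcal K$. Acting by skew matrices, they would annihilate the $C^a$, contrary to Lemma 3(a). $\square$

The next lemma controls the boosts, whatever the type of the tensor.

**Lemma 5.** *If $t$ is a tensor on $V$ with $\mathfrak b\cdot t\ne0$, then $o(t)\ge\delta$. If $m=1$ and $r\ge3$, then $o(t)>\delta$.*

**Proof.** Let $\mathfrak k\subset\mathfrak h$ be the stabilizer of $t$, and $\mathfrak l$ its image in $\mathfrak r$. Let $U\subset\mathfrak b^*$ be the annihilator of $\mathfrak k\cap\mathfrak b$. Then $U\ne0$, and $U$ is $\mathfrak l$-invariant because $\mathfrak b$ is abelian. For $0\ne z\in U$,
$$\dim(\mathfrak r z)\le\dim(\mathfrak l z)+\mathrm{codim}\,\mathfrak l\le\dim U+\mathrm{codim}\,\mathfrak l=o(t). \tag{3.5}$$
As an $\mathfrak r$-module, $\mathfrak b^*\cong B^*\otimes F\subset\mathcal K\otimes F$. Lemma 4 therefore gives $o(t)\ge\delta$.

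Now let $m=1$, $r\ge3$, and suppose that $o(t)=\delta=r-1$. Both inequalities in (3.5) are then equalities. The first says that $\mathfrak l$ contains the stabilizer of $z$. The second says that $\mathfrak lz=U\ni z$. Hence $z$ is null, and $\mathfrak l$ contains the parabolic stabilizer of $\mathbb Rz$.

Put $j=\dim U$. As a $\mathfrak k$-module, $\mathfrak b\cdot t\cong U^*$. So $\mathfrak k$ acts on the lines $\Lambda^jU$ and $\Lambda^j(\mathfrak b\cdot t)$ by opposite characters $\chi$ and $-\chi$ of $\mathfrak l$.

Every tensor space over $V$ has a grading in which $\mathfrak r$ preserves the degree and $\mathfrak b$ raises it. The component of lowest degree of a generator of $\Lambda^j(\mathfrak b\cdot t)$ is thus an $\mathfrak l$-eigenvector, with character $-\chi$, in an $\mathfrak{so}(B)$-module. Since $\mathfrak l_{\mathbb C}$ contains a Borel subalgebra, both $\chi$ and $-\chi$ define dominant weights. These weights must vanish.

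It follows that $\Lambda^jU$, and hence $U$, is $\mathfrak{so}(B)$-invariant. Then $\dim U=r>o(t)$, contradicting (3.5). $\square$

### C. The upper bounds

**Proof of the bound in Theorem 1.** Suppose that $\dim\mathfrak s>N-\delta$. By (2.1), $o(R_x)<\delta$ everywhere. Lemma 5 gives $\mathfrak b\cdot R_x=0$. Lemmas 2 and 4 then give $R=\kappa R_0$ for a smooth function $\kappa$.

For $v\in F$, the second Bianchi identity reads
$$v(\kappa)R_0(X,Y)Z+\big(Y(\kappa)g(X,Z)-X(\kappa)g(Y,Z)\big)v=0 .$$
Reduction modulo $F$ gives $v(\kappa)=0$. The remaining term gives $d\kappa=0$, since $r\ge2$. $\square$

**Proof of the bound in Theorem 2.** Take a point where $T\ne0$, and suppose that $o(T)<r-1$. Since $\delta\ge r-1$, Lemma 5 gives $\mathfrak b\cdot T=0$. By Lemmas 2(b) and 3(a), $\alpha=0$, $T=\omega$ and $r=4$.

Now $\Lambda^2B^*_{\mathbb C}$ is the adjoint module of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Each factor contributes $0$, $2$ or $3$ to $\dim(\mathfrak{so}(B)\omega)$, according as the components of $\omega$ span a space of dimension $0$, $1$ or more in it. Hence $o(T)=2$ and $\omega=\omega_0\otimes w$, where the real 2-form $\omega_0$ lies in a single factor. This excludes Lorentzian $g$, for which conjugation exchanges the factors.

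By (3.3), applied to $\omega$, all of $\mathfrak{so}(F)$ preserves $\mathbb Rw$. So either $m=1$, or $h$ has signature $(1,1)$ and $w$ is null. In the latter case $\mathfrak{so}(F)$ rescales $w$. An element of $\mathfrak{so}(B)$ must then rescale $\omega_0$, so $g$ is not definite. These are the two listed exceptions, and (2.1) gives the bound. $\square$

## IV. Geometries for the submaximal symmetry

We now show that the bounds are attained. Work on $B\oplus F$ with coordinates $(y,u)$, constant metrics $g,h$ and flat connection $\partial$.

For a linear map $0\ne\Phi:B\to F$, put
$$\nabla_XY=\partial_XY+g(X,Y)\,\Phi(y). \tag{4.1}$$
By (2.3), its curvature is $\Phi\wedge g\ne0$, so it is not of constant curvature. It is preserved by the following fields:

- the $m(r+1)$ fields $f^a\partial_a$ with $f^a$ affine in $y$;
- the $r$ fields $X-\frac12g(y,y)\Phi(X)$ with $X\in B$ constant, by (2.4);
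- the stabilizer of $\Phi$ in $\mathfrak r$.

Therefore $\dim\mathfrak s\ge N-\dim(\mathfrak r\cdot\Phi)$.

For $\Phi=\beta\otimes w$, the space $\mathfrak r\cdot\Phi$ is the sum of $(\mathfrak{so}(B)\beta)\otimes w$ and $\beta\otimes(\mathfrak{so}(F)w)$. Its dimension is at most $n-2$. If both forms are indefinite, take $\beta$ and $w$ null. Both summands then contain $\Phi$, and the dimension is at most $n-3$.

If both forms are definite and $r=m\in\{2,3\}$, let $\Phi$ map an orthonormal basis to an orthonormal basis. Then $\dim(\mathfrak r\cdot\Phi)=\frac12r(r-1)=n-3$. This completes the proof of Theorem 1.

For Theorem 2, let $y^1$ be one of a set of orthonormal coordinates. On $y^1>0$ take
$$g'=(y^1)^{-2}g,\qquad h'=(y^1)^2h,\qquad\nabla_XY=\partial_XY-\frac{dy^1(X)}{y^1}\,Y. \tag{4.2}$$
The frame $y^1\partial_\mu$ is parallel, so this is a geometry, and its torsion is non-zero. It admits the $N-r$ symmetries of the flat model that preserve $y^1$, and the dilation of all coordinates. This gives $N-r+1$ symmetries.

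In the exceptional cases take $\nabla_XY=\partial_XY+\frac12\omega_0(X,Y)w$, with constant $w\ne0$ and constant self-dual $\omega_0\ne0$. In the second case choose $\omega_0$ nilpotent and $w$ null. Then $o(T)=2$. The translations and the stabilizer of $T$ in $\mathfrak h$ give $N-2$ symmetries. This completes the proof of Theorem 2.

## V. Structure of the space-times

In this section the geometry is torsion-free and of Carroll type, with $r=n-1\ge3$. Thus $\delta=r-1$.

### A. Normal form

**Lemma 6.** *If $\mathfrak b\cdot R=0$ everywhere, the geometry is locally of the form (2.2). Up to local isomorphism and the sign of $h$, it is determined by $(\Sigma,g,C)$. Every section $C$ of $\mathcal K$ with $d^DC=0$ occurs. On $\Sigma\times\mathbb R$,*
$$\dim\mathfrak s=n+\dim\mathfrak a,\qquad\mathfrak a=\{X\text{ Killing on }\Sigma:\ \mathcal L_XC=0\}. \tag{5.1}$$

**Proof.** Locally $h=\pm\xi\otimes\xi$ with $\nabla\xi=0$. Choose coordinates $(y^i,u)$ with $\xi=\partial_u$. All connection coefficients with a lower index $u$ vanish. From $\nabla g=0$, the $g_{ij}$ are independent of $u$, and the $\Gamma^k_{ij}$ are their Levi-Civita coefficients.

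By Lemma 2 and Schur's theorem, this metric has constant curvature $\kappa$. Lemma 2 also gives
$$(\partial_u\Gamma^u_{ij})\,\xi=R(\xi,\partial_i)\partial_j=\kappa g_{ij}\,\xi ,$$
which integrates to (2.2).

A shift of $u$ by a function $f(y)$ changes $S$ by $\pm Pf$. Hence Lemma 1 gives the statements about $C$. Finally, a field preserving $g$ and $h$ has the form $X+f(y)\partial_u$ with $X$ Killing. Equation (2.4) and Lemma 1 then give (5.1). $\square$

### B. Classification

We identify vectors and covectors on $\Sigma$ and write $|e|^2=g(e,e)$.

When $r=3$, we replace $g$ by $-g$ if necessary, so that $\det(g_{ij})>0$. This leaves $\nabla$ and $\kappa g$ unchanged. The vector product then satisfies $X\times(Y\times Z)=g(X,Z)Y-g(X,Y)Z$. For $e\ne0$ and constants $(a,b)\ne(0,0)$, put
$$C_{a,b}(e)(X,Y,Z)=a\,(e\wedge g)(X,Y,Z)+b\Big(e(X\times Y)\,e(Z)-\tfrac13|e|^2g(X\times Y,Z)\Big).$$
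For $r\ge4$ we use the same notation, with $b=0$ understood.

**Theorem 3.** *Let a torsion-free geometry of Carroll type, with $n\ge4$ and not of constant curvature, have $\frac12n(n-1)+2$ independent symmetries. Then near every point it has the form (2.2), with $C$ of one of the following types.*

1. *$\kappa=0$ and $C=C_{a,b}(e)$, with $e$ parallel.*
2. *$C=C_{a,b}(d\log\sigma)$ with $b\kappa=0$, where $\sigma>0$ is non-constant and*
$$D^2\sigma+\kappa\sigma g=0,\qquad|d\sigma|^2+\kappa\sigma^2=0. \tag{5.2}$$
3. *$r=3$, $\kappa=\nu^2>0$ and $C=C_{0,b}(e)$, where $D_Xe=\nu\,e\times X$.*
4. *$g$ has signature $(2,2)$, $\kappa=0$ and $C=(k\wedge k')\otimes k$, where $k,k'$ are parallel and span a totally null 2-plane.*

*Conversely, each of these tensors defines such a geometry on $\Sigma\times\mathbb R$.*

**Proof.** By (2.1), $o(R_x)\le\delta$ everywhere. The strict inequality in Lemma 5 gives $\mathfrak b\cdot R=0$, so Lemma 6 applies.

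Work near a point where $C\ne0$. By (5.1), $\mathfrak a$ has codimension at most $r-1$ in the Killing algebra of $\Sigma$. By Lemma 3(a), $o(C)\ge r-1$. Hence $o(C)=r-1$, the algebra $\mathfrak a$ is transitive near the point, and its isotropy is the whole stabilizer $\mathfrak k$ of $C$ in $\mathfrak{so}(B)$.

*Step 1: the trace-free part.* If $r\ge5$, the trace-free part of $C$ vanishes by Lemma 3(b).

Let $r=4$ and suppose that it does not vanish. Write $[p,q]=S^p\mathbb C^2\otimes S^q\mathbb C^2$, so that
$$\mathcal K_{\mathbb C}=[1,1]\oplus[3,1]\oplus[1,3].$$
We may assume that the component $c$ in $[3,1]$ is non-zero.

The algebra $\mathfrak k_{\mathbb C}$ has dimension three. It is not a copy of $\mathfrak{sl}_2$, since neither a factor nor a diagonal has invariants in $[3,1]$. It is therefore solvable and has codimension one in a Borel subalgebra. In particular it meets both factors non-trivially. A non-zero semisimple element of one factor has no kernel on $[3,1]$, so $\mathfrak k_{\mathbb C}$ contains both positive root vectors $E_1,E_2$.

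Thus $c$ is a highest weight vector, and
$$\mathfrak k_{\mathbb C}=\langle E_1,E_2,H_1-3H_2\rangle,$$
where $H_1,H_2$ are the coroots. This algebra has an invariant in $[p,q]$ only if $p=3q$. Hence $C=c$, which has the form $(k\wedge k')\otimes k$. The tensor determines the line of $k$ and the totally null plane of $k,k'$. Both are therefore real, and the signature is $(2,2)$.

By transitivity, $C$ lies in the parallel subbundle $[3,1]$ near the point. So $DC$ is a $\mathfrak k$-invariant element of
$$[1,1]\otimes[3,1]=[4,2]\oplus[4,0]\oplus[2,2]\oplus[2,0],$$
and vanishes. If $\kappa\ne0$, the holonomy algebra would be $\mathfrak{so}(B)$ and would annihilate $C$. Hence $\kappa=0$. This is type 4.

*Step 2: an invariant vector field.* In all remaining cases there is an $\mathfrak a$-invariant field $e\ne0$ with $C=C_{a,b}(e)$ and
$$D_Xe=\lambda X+\mu\,e(X)\,e+\nu\,e\times X. \tag{5.3}$$
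Here $a,b,\lambda,\mu,\nu$ and $|e|^2$ are constant, and the last term is absent for $r\ge4$.

Indeed, for $r\ge4$ we have $C=e\wedge g$, and $d^DC=0$ gives $de=0$. Thus $De$ is a symmetric form fixed by the stabilizer of $e$. Such forms are spanned by $g$ and $e\otimes e$, whether or not $e$ is null.

For $r=3$, the algebra $\mathfrak k$ is spanned by a map $X\mapsto e\times X$. It fixes $e$, which therefore extends to an invariant field. It has exactly one invariant line in each irreducible module of integer spin. Since $\mathcal K$ contains spins $1,2$ and $\mathrm{End}\,B$ contains spins $0,1,2$, we obtain the stated forms of $C$ and $De$.

In both cases the coefficients are constant by transitivity.

*Step 3: integrability.* Differentiating $|e|^2$ gives $\lambda+\mu|e|^2=0$. Differentiating (5.3) and antisymmetrizing gives, with $W=X\times Y$,
$$R^D(X,Y)e=(\lambda\mu+\nu^2)\big(e(Y)X-e(X)Y\big)+2\nu\big(\lambda W+\mu\,e(W)e\big).$$
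The left side equals $\kappa(e(Y)X-e(X)Y)$.

For $r=3$, we have $e(Y)X-e(X)Y=e\times W$. This is a skew operator applied to $W$, while the last term is a symmetric one. In all cases, therefore,
$$\kappa=\lambda\mu+\nu^2,\qquad\nu\lambda=\nu\mu=0. \tag{5.4}$$

For $r=3$, write $C(X,Y,Z)=K(X\times Y,Z)$, so that
$$K(W,Z)=-a\,g(e\times W,Z)+b\big(e(W)e(Z)-\tfrac13|e|^2g(W,Z)\big).$$
The equation $d^DC=0$ is equivalent to $D^iK_{ij}=0$. From (5.3), $D^iK_{ij}=2(a\nu+b\lambda)e_j$. Together with (5.4), this gives
$$a\nu=b\lambda=0 .$$

There are three possibilities.

- If $\nu=\mu=0$, then $\lambda=\kappa=0$. This is type 1.
- If $\nu=0$ and $\mu\ne0$, write $e=d\varphi$ and put $\sigma=\exp(-\mu\varphi)$. The relations above give (5.2) and $b\kappa=0$. After rescaling $a$ and $b$, this is type 2.
- If $\nu\ne0$, then $\lambda=\mu=a=0$. This is type 3.

*Step 4: $C$ has no zeros.* The fields $e,k,k'$ of types 1, 3 and 4 extend analytically over a chart $\Sigma$, and the resulting tensor has no zeros.

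In type 2, $\sigma$ extends analytically, and $d\sigma$ has no zeros. For $\kappa=0$ this holds because $d\sigma$ is parallel. For $\kappa\ne0$, (5.2) would otherwise make the 1-jet of $\sigma$ vanish at a point. Thus $C_{a,b}(d\log|\sigma|)$ has no zeros, and it is unbounded near $\sigma=0$.

By analytic continuation, a single one of these formulas holds on each component of $\{C\ne0\}\subset\Sigma$. Such a component can have no boundary point in $\Sigma$. Since $M$ is connected, $C\ne0$ everywhere.

*Step 5: the converse.* By the computations above, each listed tensor satisfies $d^DC=0$. By Lemma 6 and Theorem 1, it suffices to show that $\mathfrak a$ has codimension at most $r-1$.

In types 1 and 4, $\mathfrak a$ contains the translations and the stabilizer of $C$, which has codimension $r-1$.

In type 2, the Killing algebra acts on the $(r+1)$-dimensional space $\ker P$ and preserves the quadratic form $|df|^2+\kappa f^2$. The vector $\sigma$ is null and is not in the radical. So the stabilizer of its line has codimension at most $r-1$, and this stabilizer preserves $d\log\sigma$.

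In type 3, the equation $D_Xe=\nu e\times X$ is integrable because $\kappa=\nu^2$. The Killing algebra preserves the non-degenerate form $|e|^2$ on its 3d solution space. The stabilizer of $e$ thus has codimension at most two. $\square$

## VI. Uniqueness

### A. Uniqueness from the number of symmetries

In this subsection geometries are compared up to the overall signs of $g$ and $h$.

**Theorem 4.** *Let a 4d geometry of Carroll type, possibly with torsion, have at one point a symmetric Ricci tensor of signature $(+,+,-,0)$ or $(-,-,-,0)$.*

*(a) If $\dim\mathfrak s\ge9$, it is locally the second Poincaré geometry $M_+$ or $M_-$, respectively, for some $l$.*

*(b) If $T=0$ and $\dim\mathfrak s\ge8$, it is locally given by the metrics of $M_\pm$ and the connection*
$$\nabla=\nabla^\pm+a\,\log\frac{|k\cdot x|}{\sqrt{|x\cdot x|}}\;g\otimes\partial_u, \tag{6.1}$$
*where $\nabla^\pm$ is the connection of $M_\pm$, $a\in\mathbb R$, and $k\ne0$ is a null vector.*

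*For $a\ne0$, the symmetry algebra of (6.1) is the 8d algebra $\mathfrak{isim}(2)$. In particular, nine cannot be replaced by eight in (a).*

**Proof.** (a) Theorem 2 gives $T=0$, and Theorem 1 gives constant curvature. For any connection (2.2) with $n=4$, we have $\mathrm{Ric}=3\kappa g$. With the normalization $\det(g_{ij})>0$, the hypothesis says that $\kappa<0$. The signature of $g$ is then $(+,-,-)$ in the first case and $(+,+,+)$ in the second. These are the models $M_+$ and $M_-$.

(b) If the curvature is constant, we obtain $a=0$. Otherwise Theorems 1 and 3 apply, again with $\kappa<0$. Only type 2 with $b=0$ remains, and we may take $S=a(\log\sigma)g$.

On the hyperboloid $\Sigma$, the solutions of $P\sigma=0$ are the functions $k\cdot x/\sqrt{|x\cdot x|}$. The second equation in (5.2) says that $k\cdot k=0$. This gives (6.1).

Let $\mathfrak{sim}(2)\subset\mathfrak{so}(1,3)$ be the stabilizer of $\mathbb Rk$. For $X\in\mathfrak{sim}(2)$ we have $X\sigma=\chi(X)\sigma$, where $\chi$ is a character. By (2.4), the fields
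$$X-a\kappa^{-1}\chi(X)\,\partial_u$$
are symmetries. They form a copy of $\mathfrak{sim}(2)$ and act on the four pseudo-translations in the standard way. Together with these they span $\mathfrak{isim}(2)=\mathfrak{sim}(2)\ltimes\mathbb R^{1,3}$. For $a\ne0$, Theorem 1 shows that there are no other symmetries. $\square$

### B. Uniqueness from the pseudo-translations

The metrics are already rigid when the Lorentz generators are omitted.

**Theorem 5.** *Let a torsion-free geometry of any rank $0\le r\le n$ be defined on a domain in $\mathbb R^n\setminus\{0\}$, with $n\ge4$. Suppose that it is invariant under the $n$ pseudo-translations $x^\mu x^\nu\partial_\nu$. Then $r=n-1$, and the geometry is locally of the form (2.2). In particular, $g$ and $h$ are locally the metrics of a model, and $\mathrm{Ric}=(n-1)\kappa g$ with $\kappa$ constant.*

**Proof.** Fix a point $x$, and let $\beta\ne0$ be a linear form with $\beta(x)=0$. The corresponding pseudo-translation vanishes at $x$ and has linear part $\beta\otimes x$.

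Invariance of $g$ and $h$ gives $g(x,\cdot)=0$ and $h(\beta,\cdot)=0$ for all such $\beta$. Hence $\mathbb Rx\subset\ker g=\mathrm{im}\,h\subset\mathbb Rx$, so $m=1$. The linear parts $\beta\otimes x$ fill out $\mathfrak b$ and annihilate $R_x$. Lemma 6 now applies. $\square$

## VII. Concluding remarks

The uniqueness theorem of [2] assumes ten specified vector fields. Theorem 4 needs only nine unspecified ones and a sign condition at one point. Homogeneity, isotropy, the vanishing of the torsion and the Poincaré commutation relations all follow. The algebra $\mathfrak{isim}(2)$ at the threshold is that of very special relativity [14]. Here it arises from a change of the connection alone, while both metrics and the Ricci tensor keep their full $\mathfrak p_2$-invariance.

The rank restrictions in Theorems 1 and 2 omit only cases with no gap. For $r=2$ with torsion, (4.2) has exactly $N-1$ symmetries. For $r=1$, take the Newton–Cartan connection $\Gamma^a_{tt}=\varphi(t)u^a$ with $\varphi$ non-constant. It admits the rotations and the fields $f^a(t)\partial_a$ with $\ddot f^a+\varphi f^a=0$. Its Ricci tensor $m\varphi\,dt^2$ rules out a time translation, so it also has exactly $N-1$ symmetries.

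The classification in Theorem 3 is local, and it concerns torsion-free geometries of Carroll type. For $m\ge2$, and for connections with torsion, we have found the sharp bounds and examples attaining them, but have not listed all such geometries.
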